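# Two coupled populations have the attractors of a bimodal network, but not always its bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two symmetric populations of Kuramoto oscillators are known to resemble one population with bimodally distributed frequencies, provided that both are assumed to be equally coherent. We remove this assumption. For all positive coupling strengths, almost every solution of the Ott-Antonsen equations approaches equal coherence. Off the bifurcation curves, almost every solution tends to incoherence, to a unique partially synchronized state, or to a unique standing wave. For the bimodal Ott-Antonsen equations this proves the conjecture of Martens and co-workers that there are no further attractors. The equivalence does not extend to the unstable states: a new bifurcation of traveling waves occurs exactly when the ratio of external to internal coupling exceeds $9/\sqrt{32}$.

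---

The Kuramoto model is the standard setting for studying how heterogeneous oscillators synchronize. For Lorentzian frequency distributions, the ansatz of Ott and Antonsen [1,2] reduces it to a few ordinary differential equations. Martens and co-workers [3] used this reduction to chart the bifurcations for a sum of two Lorentzians. They assumed that the two local order parameters have equal moduli. They could check the transverse stability of the standing wave only numerically, and they conjectured that no other attractors exist. Pazó and Montbrió [4] met the same obstacle for another bimodal family. Pietras, Deschle and Daffertshofer [5] carried the diagram of [3] over to two coupled populations. They kept the symmetry assumption, and their persistence argument is perturbative around equal internal and external coupling.

The stability results we know of for synchronized states without that assumption are local. Crawford [6] and Bonilla and co-workers [7] found stable standing waves and unstable traveling waves near onset. Chiba [8] proved a Hopf theorem, and Dietert and co-workers [9] proved local stability of partially locked states.

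Here we determine all attractors of the two-population equations, for every coupling ratio and without the symmetry assumption. We also show where the equivalence with the bimodal network ends.

Consider two populations of $N$ oscillators,

$$
\dot\theta_{\sigma,k}=\omega_{\sigma,k}+\frac{K_{\rm int}}N\sum_{j=1}^N\sin(\theta_{\sigma,j}-\theta_{\sigma,k})+\frac{K_{\rm ext}}N\sum_{j=1}^N\sin(\theta_{\sigma',j}-\theta_{\sigma,k}),
$$

where $\{\sigma,\sigma'\}=\{1,2\}$. The frequencies follow Lorentzians of width $\Lambda$, centered at $-\varpi_0$ for $\sigma=1$ and at $+\varpi_0$ for $\sigma=2$. As in [5], put $\tau=K_{\rm int}t$, $\kappa=K_{\rm ext}/K_{\rm int}$, $\Delta=2\Lambda/K_{\rm int}$ and $\omega=2\varpi_0/K_{\rm int}$. All parameters are positive, and we write $\varepsilon=1-\Delta$. For $N\to\infty$ the Ott-Antonsen equations for the local order parameters, $|z_\sigma|<1$, are

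$$
2\dot z_\sigma=(\varepsilon\mp i\omega-|z_\sigma|^2)z_\sigma+\kappa(z_{\sigma'}-z_\sigma^2z_{\sigma'}^*),\tag{1}
$$

where the dot now refers to $\tau$. The bimodal network is the case $\kappa=1$. All our results concern (1); see [2,10] for the attractivity of the Ott-Antonsen manifold.

We remove the common phase by introducing

$$
q_\sigma=|z_\sigma|^2=1-p_\sigma,\quad S=\frac{q_1+q_2}2,\quad d=\frac{q_1-q_2}2,\quad W=X+iY=z_2z_1^*,
$$

together with $Q=|W|^2=S^2-d^2$ and $\psi=\arg W$. Then

$$
\dot q_\sigma=q_\sigma(\varepsilon-q_\sigma)+\kappa Xp_\sigma,\qquad
\dot W=(\varepsilon+i\omega-S)W+\kappa(S-W^2),\tag{2}
$$

$$
\dot d=Ld,\qquad \dot S=LS+Q+\kappa X,\qquad L:=\varepsilon-2S-\kappa X.\tag{3}
$$

Since $\dot q_\sigma=-\Delta$ at $q_\sigma=1$, forward orbits stay away from that boundary. On the invariant surface $\Sigma=\{d=0\}$, with $q=q_\sigma=1-p$, one recovers the planar system of [5],

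$$
\dot q=q(\varepsilon-q+\kappa p\cos\psi),\qquad \dot\psi=\omega-\kappa(1+q)\sin\psi.\tag{4}
$$

We prove three statements about the three-dimensional flow (2).

**(A)** *For all $\Delta,\omega,\kappa>0$ and Lebesgue-almost every initial condition, $|z_1|-|z_2|\to0$.*

**(B)** *For every $\kappa>0$ there are functions $\omega_S(\Delta)$ and $\Delta_c(\omega)$ with the following properties.*

- *Incoherence is linearly stable if and only if $\Delta>1+\operatorname{Re}\sqrt{\kappa^2-\omega^2}$.*
- *A partially synchronized sink exists if and only if $\omega<\omega_S(\Delta)$.*
- *A periodic orbit in $\Sigma$ (a standing wave) exists if and only if $\omega>\kappa$ and $\Delta_c(\omega)<\Delta<1$. Here $\max(0,2-\omega/\kappa)\le\Delta_c(\omega)<1$.*

*The sink and the standing wave are unique and are hyperbolic attractors of (2). Suppose $(\Delta,\omega)$ lies on none of the curves $\varepsilon^2+\omega^2=\kappa^2$, $\{\Delta=1,\ \omega\ge\kappa\}$, $\omega=\omega_S(\Delta)$ and $\Delta=\Delta_c(\omega)$. Then almost every orbit converges to one of the listed stable states.*

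**(C)** *Fixed points with $d\ne0$ (traveling waves) are always unstable. For $\kappa\le\kappa_*:=9/\sqrt{32}$ there is at most one mirror pair of them. For each $\kappa>\kappa_*$ there is an open set of $(\Delta,\omega)$ with two pairs, on which (2) is not topologically equivalent to the reduced flow of any bimodal network.*

We start with the fixed points in $\Sigma$, which largely follow [3,5]. At $z_1=z_2=0$ the eigenvalues of (1) are $(\varepsilon\pm\sqrt{\kappa^2-\omega^2})/2$, which gives the known stability boundary. The other fixed points of (4) satisfy

$$
\kappa\cos\psi=\nu:=\Delta/p-1,\qquad \omega^2=F(q):=(1+q)^2(\kappa^2-\nu^2).
$$

Where $F>0$, the expression

$$
\frac{F'}{2(1+q)}=\kappa^2-\nu^2-\frac{1+q}{p}\,\nu(1+\nu)
$$

is positive for $\nu\le0$ and strictly decreasing in $q$ for $\nu>0$. So $F$ has a single maximum on that part of $[0,1)$. We call its value $\omega_S^2$, and set $\omega_S=0$ if $F$ is nowhere positive.

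The Jacobian of (4) has determinant $-qpF'/[2(1+q)]$ and trace $-q(1+\nu)-(1+q)\nu$. The rising branch of $F$ therefore consists of saddles. The falling branch has $\nu>0$ and consists of sinks, which also attract transversally because $L=-(q+\nu)<0$. Solving $F'=0$ gives the saddle-node curve,

$$
\Delta=\frac{2\nu(1+\nu)^2}{\kappa^2+\nu},\qquad
\omega_S=\frac{2(\kappa^2-\nu^2)^{3/2}}{\kappa^2+\nu},\qquad
0<\nu<\nu_B:=\frac{\sqrt{1+8\kappa^2}-1}{4}.
$$

For $1+\nu_B\le\Delta<1+\kappa$ the maximum lies at $q=0$, and $\omega_S^2=\kappa^2-\varepsilon^2$.

Can an attractor lie off $\Sigma$? By the symmetry $(z_1,z_2)\mapsto(z_2^*,z_1^*)$ it suffices to consider $d>0$. There $(S,X,Y)$ are coordinates, and their null sets correspond to null sets of $(z_1,z_2)$. In these coordinates the vector field is polynomial, with divergence

$$
3L-2\kappa X.\tag{5}
$$

At a traveling wave, (3) gives $L=0$ and $\kappa X=-Q$. Moreover $Q>0$, since $\dot X=\kappa S>0$ at $W=0$. The Jacobian has trace $2Q>0$, so every traveling wave is linearly unstable. By the center-stable manifold theorem, a linearly unstable fixed point attracts only a null set.

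To exclude other limit sets, we first note that

$$
\frac{\rm d}{{\rm d}\tau}\ln\frac d{p_2}=\varepsilon-2S+\frac{q_2(\varepsilon-q_2)}{p_2}\le-2d\qquad\text{whenever }q_2\ge\varepsilon.\tag{6}
$$

If $q_2\ge\varepsilon$ for all large times, then either $d/p_2\to0$ or $\int d\,{\rm d}\tau<\infty$. Since $\dot d$ is bounded, $d\to0$ in both cases. This proves (A) for $\Delta\ge1$, so let $0<\varepsilon<1$.

For small detuning, $\omega\le\kappa(1+\varepsilon)$, the set $\{q_2\ge\varepsilon,\ X\ge0\}$ is forward invariant. Indeed, $\dot q_2\ge q_2(\varepsilon-q_2)$ in this set. On its face $X=0$ we have $S>|Y|>\varepsilon$, and hence $\dot X=\kappa(S+Y^2)-\omega Y>0$. Now $q_2$ can reach $\varepsilon$ from below only with $X\ge0$. Every orbit is therefore covered by (6) or enters the set $\mathcal U$ of states whose forward orbit stays in $q_2<\varepsilon$.

On $\mathcal U$ we use a density function in the sense of Rantzer [11]. By (2) and (5), the divergence with respect to the measure $m={\rm d}S\,{\rm d}X\,{\rm d}Y/(d^3p_2^2)$ equals

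$$
2q_2(\varepsilon-q_2)/p_2 .
$$

This is positive along orbits in $\mathcal U$, except at the isolated instants when $q_2=0$. Fix $\delta>0$. The set $\mathcal U\cap\{d\ge\delta\}$ has finite measure. Let $E$ consist of its points that return to it infinitely often under the time-one map. The first-return map sends $E$ injectively into itself and has Jacobian greater than one with respect to $m$. This forces $m(E)=0$. Letting $\delta\to0$ along a sequence shows that almost every orbit in $\mathcal U$ has $d\to0$ at integer times. As $L$ is bounded, $d\to0$ in continuous time as well.

For large detuning, $\omega\ge\kappa(1+\varepsilon)$, we use a Lyapunov function. Every orbit enters the region $2\kappa Y<\omega$ and remains there. On its boundary $S\ge Y>\varepsilon$, so $\dot Y=(\varepsilon-S)Y<0$. An orbit that stayed outside would have $\psi\in(0,\pi)$ and

$$
\dot\psi=\omega-\kappa Y(1+S/Q)\le\tfrac\omega2\,(1-1/|W|),
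$$

which is impossible because the right side stays below a negative constant.

In the *Supplementary Material* we construct a bounded continuous function $U(S,X,Y)$ on $2\kappa Y\le\omega$, and a point $W_*$ with $X_*<0<Y_*$, such that

$$
\dot U-LU>0\qquad\text{whenever}\quad 2\kappa Y<\omega,\quad Y\ne0,\quad W\ne W_*.\tag{7}
$$

This holds on $\Sigma$ as well. Nonzero orbits meet $Y=0$ only at isolated times, because $\dot Y=\omega X$ there and $\dot X>0$ at $W=0$. By (3) and (7), $V=U/d$ is eventually nondecreasing.

If $V\to\infty$, then $d\to0$. Otherwise $V$ is constant on the part of the limit set with $d>0$. This part is invariant, so $W\equiv W_*$ on it. Since $W_*\neq\kappa$, the condition $\dot W=0$ then fixes $S$. The limit set is connected, so it either lies in $\Sigma$ or is a single traveling wave. The latter happens only for a null set of orbits, and (A) is proved.

We turn to the standing wave. The function $H=(\omega-2\kappa q\sin\psi)/p^2$ obeys

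$$
\partial_qH=\frac{2\dot\psi}{p^3},\qquad
\dot H=\frac{2q(\varepsilon-q)\dot\psi}{p^3},\qquad
2q\dot\psi=p\,[(1-q^2)H-\omega].\tag{8}
$$

The divergence of (4) with respect to ${\rm d}q\,{\rm d}\psi/p^3$ is $g-\Delta q/p$, where $g=(1+q)(\varepsilon-q)/p$. For $\Delta\ge1$ it is negative whenever $q>0$, so no simple closed curve can consist of orbits.

Let $0<\varepsilon<1$. As shown in the *Supplementary Material*, every cycle or homoclinic loop of the saddle is a graph over $\psi$, along which $\dot\psi>0$ except at the saddle. By (4), $\dot\psi>0$ also holds strictly below such a graph. Put $H_*=\omega/(1-\varepsilon^2)$ and $h=H-H_*$. At the minimum of $H$ on a cycle, (8) gives $q=\varepsilon$ and then $h>0$. So $h>0$ on the whole cycle. Equation (8) also gives

$$
\dot h=gh+H_*(\varepsilon-q)^2(\varepsilon+q)/p^2 .
$$

Where $h>0$, the divergence with respect to ${\rm d}q\,{\rm d}\psi/(p^3h)$ is therefore

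$$
-\frac{\Delta q}{p}-\frac{H_*(\varepsilon-q)^2(\varepsilon+q)}{p^2h}<0.\tag{9}
$$

Every cycle is thus hyperbolic and attracting within $\Sigma$. Two cycles, or a cycle and a saddle loop, would bound an invariant annulus whose inner boundary is a cycle. In this annulus $\partial_qH>0$, so $h>0$, and (9) contradicts invariance. Hence the cycle is unique and cannot coexist with a saddle loop.

For transverse stability, we first show that $q>\varepsilon$ where the cycle crosses $\psi=\pi/2$. We have $\dot q\ge q(\varepsilon-q)$ during the preceding half turn and $\dot q\le q(\varepsilon-q)$ during the following one. So $q\le\varepsilon$ at $\pi/2$ would give $q\le\varepsilon$ on the whole cycle. By (8) this forces $q\equiv\varepsilon$, which does not solve (4).

Since $\dot\psi>0$ at $\pi/2$, it follows that $\omega>\kappa(1+\varepsilon)$. Moreover, $\dot\psi>0$ implies $2\kappa Y<\omega$, so (7) applies along the cycle. At $\psi=0$, the inequality $h>0$ gives $q>\varepsilon^2/2$, and we show in the *Supplementary Material* that $U>0$ at such points. By (7), $U$ remains positive. Averaging over one period yields

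$$
\langle L\rangle<\langle\dot U/U\rangle=0 .
$$

For $\kappa=1$ this is the inequality that Martens and co-workers left open after Eq. (43) of [3].

The existence range of the cycle and the convergence of almost every orbit are derived in the *Supplementary Material*, which completes (B). In particular, both bistable regimes of the bimodal network occur for every $\kappa$. Incoherence coexists with the sink for $1<\Delta<1+\nu_B$ and $F(0)<\omega^2<\omega_S^2$. The standing wave coexists with the sink for $\kappa<\omega<\omega_S(1)$ and $\Delta$ slightly below one.

Given this agreement, one might expect the complete flows to be equivalent too. To see that they need not be, we count traveling waves. The conditions $\dot d=\dot S=\dot Y=0$ give

$$
X=-\frac Q\kappa,\qquad S=\frac{\varepsilon+Q}2,\qquad Y=\frac{2\omega Q}{\kappa(3Q+\varepsilon)} ,
$$

and $\dot X=0$ then follows from $\dot Q=0$. Such a state has $p_1p_2=\Delta$. It lies in the phase space and has $d\neq0$ exactly when $r:=\sqrt Q<1-\sqrt\Delta$. Using $X^2+Y^2=Q$, we find that mirror pairs correspond to the roots of

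$$
\omega^2=T(Q):=\frac{(\kappa^2-Q)(3Q+\varepsilon)^2}{4Q},\qquad 0<r<\min(\kappa,1-\sqrt\Delta).\tag{10}
$$

The derivative $T'$ has the sign of $-D$, where $D=6Q^2-3\kappa^2Q+\kappa^2\varepsilon$. In the range (10) we have $\varepsilon>2r-r^2$, so

$$
D>2r\,[3r^3-\kappa^2(2r-1)].
$$

For $\kappa^2=81/32$ the bracket equals $3(r-\frac34)^2(r+\frac32)$. It is therefore nonnegative for all $\kappa\le\kappa_*$. In that case $T$ decreases strictly, and there is at most one pair.

For $\kappa>\kappa_*$, take $\Delta=1/16$. At the endpoint $Q=9/16$ we have $D=\frac34(\kappa_*^2-\kappa^2)<0$, while $T\to\infty$ as $Q\to0$. So $T$ has an interior minimum, which is a fold of traveling waves. For $\omega^2$ slightly below $T(9/16)=F(3/4)$, two pairs coexist with incoherence and the sink, and this persists under small changes of the parameters. These are at least six fixed points. A bimodal network has at most five: incoherence, a saddle, a sink and one pair. This proves (C).

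We conclude that two symmetric populations have the same kinds of attractors and of bistability as a bimodal network, whatever the coupling ratio. Their complete flows can differ once $K_{\rm ext}/K_{\rm int}>9/\sqrt{32}$. We have not shown that the complete bifurcation diagrams are homeomorphic below this ratio. In particular, it remains a numerical observation [3,5] that the homoclinic and saddle-node curves meet only once.

---

[1] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[2] E. Ott and T. M. Antonsen, Chaos **19**, 023117 (2009).

[3] E. A. Martens, E. Barreto, S. H. Strogatz, E. Ott, P. So, and T. M. Antonsen, Phys. Rev. E **79**, 026204 (2009); arXiv:0809.2129.

[4] D. Pazó and E. Montbrió, Phys. Rev. E **80**, 046215 (2009).

[5] B. Pietras, N. Deschle, and A. Daffertshofer, arXiv:1602.08368.

[6] J. D. Crawford, J. Stat. Phys. **74**, 1047 (1994).

[7] L. L. Bonilla, C. J. Pérez Vicente, and R. Spigler, Physica D **113**, 79 (1998).

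[8] H. Chiba, arXiv:1610.02834.

[9] H. Dietert, B. Fernandez, and D. Gérard-Varet, arXiv:1606.04470.

[10] H. Dietert and B. Fernandez, arXiv:1801.01309.

[11] A. Rantzer, Syst. Control Lett. **42**, 161 (2001).

[12] H. L. Smith, *Monotone Dynamical Systems* (AMS, Providence, 1995).

[13] G. F. D. Duff, Ann. Math. **57**, 15 (1953).

[14] H. R. Thieme, J. Math. Biol. **30**, 755 (1992).

---

# Supplementary Material

## LYAPUNOV FUNCTION FOR LARGE DETUNING

Let $0<\varepsilon<1$ and $\omega\ge\kappa(1+\varepsilon)$. We rescale by

$$
x=\kappa X/\omega,\quad y=\kappa Y/\omega,\quad s=S/\omega,\quad e=\varepsilon/\omega,\quad \gamma=\kappa^2/\omega .
$$

The bound on $\omega$, together with $S\ge|Y|$, gives

$$
|x|<1,\qquad e\gamma\le\tfrac14,\qquad s\ge2ey.\tag{S1}
$$

Define $\mathcal Lf=(\dot f-Lf)/\omega$ and $\mathcal Mf=(\dot f-\frac12Lf)/\omega$, so that $\mathcal L(f_1f_2)=f_1\mathcal Mf_2+f_2\mathcal Mf_1$. Equations (2) and (3) yield

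$$
\begin{aligned}
\mathcal L(\gamma S)&=x^2+y^2+\gamma x,\\
\mathcal My&=\tfrac12ey+(1-\tfrac32y)x,\\
\mathcal M(x-\gamma)&=\tfrac12(e-x)(x+\gamma)-y+y^2,\\
\mathcal L\Phi(y)&=x\,[(1-2y)\Phi'+\Phi]+(s-e)(2\Phi-y\Phi')+e\Phi ,
\end{aligned}\tag{S2}
$$

where $\Phi$ is any smooth function. The construction rests on the absence of $S$ from the first three right-hand sides.

Choose $\alpha\in(0,2e/3]$ such that

$$
e=\alpha(2-3k),\qquad\text{where}\quad k=\gamma\alpha/w,\quad w=1+\alpha^2 .
$$

On this interval $k\le2e\gamma/3\le1/6$. So $\alpha(2-3k)$ runs from $0$ to at least $e$, and such an $\alpha$ exists. Put

$$
\mu=\frac k{1-2k},\qquad\text{so that}\qquad k<\mu\le\tfrac32k\le e\gamma\le\tfrac14.\tag{S3}
$$

The point $W_*$ is $(x,y)=(-\alpha k,k)$. The following functions vanish there:

$$
a=x+\alpha y,\qquad \eta=y-k,\qquad b=\alpha(x-\gamma)+(1+2\alpha^2)y=\alpha a+w\eta .
$$

Finally, let $\zeta=\sqrt{1-2y}$, $c=\sqrt{1-2k}$ and $R=(\zeta-c)^3(\zeta+3c)$.

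*The region $0\le y\le1/2$.* Define

$$
U=U_1-\frac{\mu\,b^2}{2\alpha w}+\frac{\mu R}{8\alpha},\qquad U_1=(1-k)\gamma S+y(x-\gamma)+\alpha y^2 .
$$

Substituting $x=a-\alpha y$, $\gamma=kw/\alpha$ and $e=\alpha(2-3k)$ into (S2) gives, for $y<1/2$,

$$
\begin{aligned}
\mathcal LU_1&=(2-k-2y)a^2+(\gamma+\alpha y)a\eta+wy\eta^2,\\
\mathcal Mb&=a\left[1-2k+\alpha^2(3-4k)-(\tfrac32+2\alpha^2)\eta-\tfrac12\alpha a\right]+\tfrac12\alpha w(5y+3k-2)\eta,\\
\mathcal LR&=-12x\eta^2+2(s-e)(\zeta-c)^2(1-3c^2+2c/\zeta)+eR .
\end{aligned}
$$

Since $\zeta\le1$, we have $1-3c^2+2c/\zeta\ge(1-c)(1+3c)\ge0$. By (S1), $s-e\ge-e\zeta^2$. Hence

$$
\mathcal LR\ge-12x\eta^2-e(\zeta-c)^2\left[(\zeta+c)^2+2c^2(1-3\zeta^2)\right]\ge-12x\eta^2-4e(1+4y)\eta^2 .
$$

The last step uses $(\zeta^2-c^2)^2=4\eta^2$ and $2c^2(1-3\zeta^2)\le4y(\zeta+c)^2$.

We now add the three contributions, with $\mathcal L(b^2)=2b\,\mathcal Mb$. The terms proportional to $1/\alpha$ cancel, and we obtain

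$$
\mathcal LU\ge Aa^2+Ba(\alpha\eta)+C(\alpha\eta)^2+\frac{(1-k)(1-6k)}{1-2k}\,y\eta^2,\tag{S4}
$$

where

$$
\begin{aligned}
A&=2-k-2y-\frac\mu w\left[1-2y+3\alpha^2(1-y-\tfrac k2)-\tfrac12\alpha x\right],\\
B&=y+k-2\mu-\tfrac12\mu\eta,\\
C&=y+\tfrac12\mu(2-3k-5y).
\end{aligned}
$$

The last term of (S4) is nonnegative because $k\le1/6$. The bracket in $A$ is at most $w[3(1-y)+\frac14]$, so

$$
A\ge\tfrac54(1-y)-\tfrac16-\tfrac1{16}>\tfrac13 .
$$

It remains to show that $B^2-\frac43C<0$. This expression is convex in $y$, so it suffices to check the endpoints.

- At $y=0$, (S3) gives $|B|\le\frac43\mu$ and $C\ge\frac34\mu$. Thus $B^2\le\frac49\mu<\frac43C$.
- At $y=\frac12$, we have $B=\frac12+\frac34k-2\mu\in(0,\frac12)$ and $C\ge\frac38$. Thus $B^2<\frac14<\frac43C$.

The quadratic form in (S4) is positive definite, so $\mathcal LU>0$ unless $a=\eta=0$, that is, unless $W=W_*$.

*The region $y\le0$.* Put

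$$
\beta=\frac{\mu\alpha}{2w},\qquad R_0=\frac{\mu(1-c)^3(1+3c)}{8\alpha},\qquad G=(1-k)\gamma-\beta\gamma^2 .
$$

These constants satisfy $\beta\gamma=\mu k/2$, $\beta\le\mu/4$ and $\beta e\le\mu$. Also,

$$
0<R_0\le\frac{\mu(1-c^2)^2}{8\alpha}=\frac{\mu k^2}{2\alpha}\le\beta\gamma^2,
$$

so that $0<G<G+R_0\le\gamma$. Define

$$
U=(1-k)\gamma S-\beta\,[(x-\gamma)^2+y^2]+(G+R_0)\zeta-G .
$$

The two definitions of $U$ agree at $y=0$. By (S2),

$$
\begin{aligned}
\mathcal LU={}&[1-k-\beta(e-x)](x^2+y^2)-e(G+R_0)\frac{(\zeta-1)^2}{2\zeta}\\
&-2\beta\gamma y(1-y)+e(\beta\gamma^2-R_0)+s\left[\tfrac12(G+R_0)(3\zeta+\zeta^{-1})-2G\right].
\end{aligned}
$$

Each term in the second line is nonnegative, because $y\le0$ and $\zeta\ge1$. Since $\zeta-1\le|y|$, the first line is at least

$$
\left(1-\tfrac16-\tfrac14-\tfrac1{16}-\tfrac18\right)(x^2+y^2),
$$

which is positive for $y<0$. This proves (7).

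*The sign of $U$.* Consider a point of $\Sigma$ with $\psi=0$ and $q>\varepsilon^2/2$. There $x=\kappa q/\omega>0$ and $y=0$, so

$$
U>(1-k)\gamma q-\beta\max(\gamma^2,x^2).
$$

By (S3) and $e\gamma<\varepsilon$, we have $\beta\gamma^2=\mu k\gamma/2\le\varepsilon^2\gamma/3<(1-k)\gamma q$. Next, $\beta\le\mu/e\le\gamma$ and $k+\kappa^2/\omega^2\le(1+\varepsilon)\kappa^2/\omega^2<1$, which give $\beta x^2<(1-k)\gamma q$. Hence $U>0$, as used in the main text.

## EXISTENCE RANGE OF THE STANDING WAVE

We first justify that cycles and saddle loops are graphs, using the standard monotonicity of planar competitive systems [12]. For $\sin\psi>0$, both off-diagonal entries of the Jacobian of (4) are negative. Moreover, $\dot\psi\le0$ implies $\sin\psi>0$. Once the velocity of a nonconstant orbit lies in the quadrant $\dot q\ge0\ge\dot\psi$, it therefore satisfies $\dot q>0>\dot\psi$ at all later times. At a zero of $\dot\psi$ we have $\ddot\psi=-\kappa\dot q\sin\psi$. So $\dot\psi$ can fall from positive values to zero only within this quadrant.

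A cycle never enters the quadrant. It has $\dot\psi>0$ at its maximum of $q$, and hence everywhere. At the saddle, the stable eigenvector has components of equal sign and the unstable one has components of opposite sign. A loop arrives along the former, so it never enters the quadrant. It therefore leaves with $\dot q<0<\dot\psi$ and keeps $\dot\psi>0$. In both cases the curve is simple and closed, so it is a graph over $\psi$. Evaluating $\dot\psi\ge0$ at $\psi=\pi/2$ shows that $\omega>\kappa$.

Fix $\omega>\kappa$, and let $I\subset(0,1)$ be the set of $\Delta$ for which a cycle exists. It is open, by hyperbolicity. We vary $\Delta$ as in the theory of rotated vector fields [13].

Suppose that a cycle or saddle loop exists at $\Delta_0<1$. Increasing $\Delta$ lowers $\dot q$ and leaves $\dot\psi$ unchanged. For $\Delta_0<\Delta<1$ the graph therefore bounds a trapping region, whose only fixed point is the repelling origin. The Poincaré-Bendixson theorem gives a cycle inside it. Thus $(\Delta_0,1)\subset I$, and the cycles are nested.

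The set $I$ is not empty. Since $H=\omega+2q(\omega-\kappa\sin\psi)+O(q^2)$, some level curve of $H$ surrounds the origin and has $\dot\psi>0$ on and inside it. By (8), this curve bounds a trapping region whenever $\varepsilon>0$ is smaller than its minimal $q$.

It follows that $I=(\Delta_c,1)$ with $\Delta_c<1$. The necessary condition $\omega>\kappa(1+\varepsilon)$ gives $\Delta_c\ge2-\omega/\kappa$. Since loops and cycles do not coexist, a saddle loop can occur only at $\Delta=\Delta_c$.

We can also say how the cycle ends. If $\Delta<1$ and $\omega>\omega_S(\Delta)$, the repelling origin is the only fixed point of (4), so a cycle exists. Hence $\Delta_c=0$ for $\omega\ge2\kappa$. For $\kappa<\omega<2\kappa$, either $\omega=\omega_S(\Delta_c)$ and the cycle ends on the saddle-node curve, or $\omega<\omega_S(\Delta_c)$.

In the latter case there is a saddle loop at $\Delta_c$. To see this, take a nonzero point inside one of the cycles and off the stable manifold that the saddle has at $\Delta_c$. For $\Delta$ slightly above $\Delta_c$ its orbit does not tend to the sink. Convergence to a hyperbolic sink is an open condition, so it does not tend to the sink at $\Delta_c$ either. By Poincaré-Bendixson, its limit set is then a saddle loop. This case occurs for every $\kappa$ when $\omega$ is slightly above $\kappa$, because $\Delta_c\to1$ as $\omega\downarrow\kappa$ and $\omega_S(1)>\kappa$.

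## CONVERGENCE OF ALMOST EVERY ORBIT

Let the parameters lie off the curves listed in (B), and consider an orbit with $d\to0$. Write (4) as $\dot W=f(W)$, where $f$ is locally Lipschitz. Then (2) reads

$$
\dot W=f(W)+(S-|W|)(\kappa-W),\qquad 0\le S-|W|\le|d|\to0 ,
$$

which is an asymptotically autonomous planar equation.

Thieme's trichotomy [14] applies to bounded solutions of such equations when the limit system has finitely many fixed points. It states that one of the following holds:

1. The limit set is a fixed point of the limit system.
2. It is a union of periodic orbits of the limit system, and possibly of centers that they surround.
3. It contains fixed points that are cyclically chained by orbits of the limit system.

We exclude the third case. For $\Delta\ge1$, a chain would contain a simple closed curve of orbits, which the main text rules out. For $\Delta<1$ and $\omega^2>\kappa^2-\varepsilon^2$, the origin repels. A chain would then be a saddle loop, which requires $\Delta=\Delta_c$.

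For $\Delta<1$ and $\omega^2<\kappa^2-\varepsilon^2=F(0)$, there is no saddle with $q>0$, so a chain would be a loop at the origin. Along it, $\psi$ tends in backward time to a zero of $\omega-\kappa\sin\psi$. At the zero with $\cos\psi<0$, the radial rate $\varepsilon+\kappa\cos\psi$ is negative, so the loop must start in $X>0$. This half plane is forward invariant, because $\dot X=\kappa(q+q^2)-\omega Y>0$ on $X=0$, $q>0$. In it $\dot q\ge q(\varepsilon-q)$, so the orbit cannot return to the origin.

Every orbit with $d\to0$ thus converges to a fixed point in $\Sigma$ or to the unique cycle. Off the excluded curves, each of these fixed points is either linearly stable or linearly unstable, and the unstable ones attract only a null set. Together with (A), this completes the proof of (B).
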